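\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\HH{\mathbb{H}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\vt{v_{\mathrm{tet}}}
\newcommand\eps{\varepsilon}
\newcommand\abs[1]{\lvert #1\rvert}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\re{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[A nearly sharp upper bound]{A nearly sharp upper bound for the volumes of complements of periodic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Removing periodic geodesics of total length $L$ from the unit tangent bundle of a hyperbolic surface $S$ leaves a manifold of volume at most $2.14\,L+C\abs{\chi(S)}$, where $C$ is an absolute constant. On no surface can the coefficient be lowered to $2.109$.
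\end{abstract}

\maketitle

\section{Introduction}

Let $S=\HH^2/\Gamma$, where $\Gamma$ is a lattice in $\mathrm{PSL}_2(\R)$; cusps and cone points are allowed. A finite set $\gamma$ of primitive oriented periodic geodesics on $S$ is a union of closed orbits of the geodesic flow, and hence a link in $T^1S$. The complement of a filling geodesic is hyperbolic \cite{FH}. In general, we write $\Vol(T^1S\setminus\gamma)$ for the total volume of the hyperbolic pieces of the complement.

Bergeron, Pinsky and Silberman \cite{BPS} proved that $\Vol(T^1S\setminus\gamma)\le C_S\abs\gamma$. Here $\abs\gamma$ is the total length, and $C_S$ is an unspecified constant depending on the surface and its metric. There is also an upper bound in terms of the self-intersection number \cite{CRM}. Computations suggest that linear growth does occur \cite{BrPS}, but the known lower bounds are weaker. Rodr\'iguez-Migueles \cite{RM} constructed geodesics with volume at least of order $\abs\gamma/\log\abs\gamma$, and a fractional power of $\abs\gamma$ is obtained in \cite{CKMV} for random geodesics on certain closed surfaces. We show that the coefficient of the length can be taken to be a small explicit number, and that this number is within $1.5\%$ of the best possible on every surface.

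\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $S$ and every finite set $\gamma$ of periodic geodesics on $S$,
\[
\Vol(T^1S\setminus\gamma)\le 2.14\,\abs\gamma+C\abs{\chi(S)}.
\]
\end{thm}

Let $\vt=1.0149\ldots$ be the volume of the regular ideal tetrahedron, let $\phi$ be the golden ratio, and put $\kappa=\vt/\log\phi$.

\begin{thm}\label{thm:sharp}
Let $\mathcal V_S(L)$ be the largest value of $\Vol(T^1S\setminus\gamma)$ with $\abs\gamma\le L$. For every $S$,
\[
2.109<\kappa\le\liminf_{L\to\infty}\frac{\mathcal V_S(L)}L\le\limsup_{L\to\infty}\frac{\mathcal V_S(L)}L\le0.68\,\pi<2.137 .
\]
\end{thm}

Both theorems are first proved for mapping tori and then transferred to $T^1S$ by a Birkhoff section. Recall that a pseudo-Anosov map is \emph{fully punctured} if all its singularities are punctures.

\begin{thm}\label{thm:pA}
Let $f$ be a fully punctured pseudo-Anosov map of an oriented surface $\Sigma^\circ$, with dilatation $\lambda$ and mapping torus $X$. Then
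\[
\Vol(X)\le0.68\,\pi\,\abs{\chi(\Sigma^\circ)}\log\lambda .
\]
\end{thm}

For the figure-eight knot complement, $\Vol(X)=2\vt$, $\chi=-1$ and $\lambda=\phi^2$. This is the origin of $\kappa$.

\begin{rem}
Kojima and McShane \cite{KM} proved the inequality of Theorem~\ref{thm:pA} for all pseudo-Anosov maps, with constant $3\pi$; see also \cite{BB}. Rudd \cite{Rudd} recently improved the constant for closed fibres by means of Perelman's volume comparison for scalar curvature. We use the same comparison, which was applied to drilling in \cite{AST,Viaggi}. The additional ingredient here is a degree identity, which compares the hyperbolic metric of a fully punctured translation surface with that of a round cusp.
\end{rem}

\begin{rem}
We expect $\mathcal V_S(L)/L$ to converge to $\kappa$. We do not prove this, nor that the limit exists, and we do not know whether the term $C\abs{\chi(S)}$ is needed. That term is at most $C\abs\gamma/\pi$ when $\gamma$ fills, because each complementary region has area at most its perimeter.
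\end{rem}

In Section~\ref{sec:birkhoff} we construct Birkhoff sections for which the period of an orbit is almost proportional to its length. Theorem~\ref{thm:pA} is proved in Section~\ref{sec:tori}, and the upper bounds for geodesics are deduced in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bound.

\section{Background: Birkhoff sections for the geodesic flow}\label{sec:birkhoff}

For a compact oriented $3$-manifold with empty or toral boundary, $\Vol$ is $\vt$ times the simplicial volume. It is multiplicative under finite covers, is additive under cutting along incompressible tori, and does not increase under Dehn filling \cite{Gromov,Thurston}.

By an \emph{affine map} $(\Sigma,P,f)$ we mean a closed translation surface $\Sigma$, a non-empty finite set $P$ containing its singularities, and a homeomorphism $f$ preserving $P$ with derivative $\mathrm{diag}(\lambda,\lambda^{-1})$, where $\lambda>1$. We write $X_P$ for the mapping torus of $f$ on $\Sigma\setminus P$.

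The following fact will be used twice; compare \cite{GL}.

\begin{lem}\label{lem:partition}
Suppose a totally bounded, non-atomic metric measure space has integer mass, that each ball of radius $r$ has mass at least $1$, and that any two points are joined by a chain with steps at most $r$. Then it can be partitioned into sets of mass $1$ and diameter at most $14r$.
\end{lem}

\begin{proof}
The Voronoi cells of a maximal $2r$-separated set have mass at least $1$. Join centres at distance at most $5r$, and take a rooted spanning tree of this connected graph. Work inwards from the leaves. Each cell gives its parent a part of its own original mass, of size less than $1$, so that what it keeps, including what it has received, has integer mass. Cut what it keeps into pieces of mass $1$.
\end{proof}

\begin{prop}\label{prop:section}
Let $S$ be compact and let $\eta>0$ be smaller than an absolute constant. There are a finite set $\delta$ of periodic geodesics, an affine map $(\Sigma,P_0,f)$, and a homeomorphism $T^1S\setminus\delta\to X_{P_0}$ taking orbits to orbits, such that the period $n(\alpha)$ under $f$ of each periodic geodesic $\alpha\notin\delta$ satisfies
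\[
n(\alpha)\log\lambda=(1+O(\eta))\abs\alpha .
\]
If $S$ is a manifold of injectivity radius at least $1$, then moreover
\[
\abs{\chi(\Sigma\setminus P_0)}\log\lambda=O(\eta^{-3}\abs{\chi(S)}).
\]
The implied constants are absolute.
\end{prop}

\begin{proof}
Suppose first that $S$ is a manifold of injectivity radius at least $1$. By Lemma~\ref{lem:partition}, we can divide $T^1S$ into $N=O(\eta^{-3}\abs{\chi(S)})$ cells $\Omega_i$ of equal volume and diameter at most $\eta$. Following Lax \cite{Lax}, apply Hall's marriage theorem to the volume-preserving time-one map $g_1$. This gives a permutation $\varpi$ such that $g_1\Omega_i$ meets $\Omega_{\varpi(i)}$. By the closing lemma, its cycles are shadowed by closed geodesics, which we count with multiplicity. Together they consist of $N$ arcs, and the $i$th arc is $O(\eta)$-close to the unit segment issuing from any vector of $\Omega_i$. Let $\delta$ be the set of underlying primitive geodesics, taken with both orientations. Thus $\abs\delta=O(N)$.

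Let $\iota(\alpha)$ be the number of transverse crossings of a periodic geodesic $\alpha$ with these arcs. In $\HH^2$, an arc crosses a lift of $\alpha$ exactly when the nearby unit segment does, unless that segment has an endpoint within $O(\eta)$ of the lift. Per period of $\alpha$, the crossing segments have Liouville measure $4\abs\alpha$ by Crofton's formula, and the exceptional ones have measure $O(\eta\abs\alpha)$. Averaging over the cells gives
\begin{equation}\label{eq:crofton}
\iota(\alpha)=c\,(1+O(\eta))\abs\alpha
\end{equation}
with $c>0$ independent of $\alpha$. In particular $\delta$ fills.

Each shadowing geodesic has two Birkhoff annuli, formed by the unit vectors based on it and pointing to its left or to its right. The union of these annuli is an immersed Birkhoff section. Fried's cut-and-paste operation turns it into a cross-section of the flow on $T^1S\setminus\delta$. The first-return map is conjugate to a pseudo-Anosov map whose singularities lie at the punctures (see \cite{Fried}, and also \cite{CD} and \cite[\S2]{Tsang}). The stable and unstable bundles are oriented, so this is an affine map.

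A geodesic $\alpha\notin\delta$ meets the section $\iota(\alpha)$ times. Removing $\delta$ punctures the annuli $\sum_{\alpha\in\delta}\iota(\alpha)$ times, and cutting and pasting preserves the Euler characteristic. Hence the section has Euler characteristic $-\sum_{\alpha\in\delta}\iota(\alpha)$. If it is disconnected we keep one component, which divides all these numbers by a common factor that we absorb into $c$. Periodic geodesics counted by length have exponential growth rate $1$, and periodic orbits of $f$ have growth rate $\log\lambda$. So \eqref{eq:crofton} gives $c\log\lambda=1+O(\eta)$, and both assertions follow.

In general, residual finiteness provides a finite manifold cover of $S$ with injectivity radius at least $1$. Construct the annuli there and project them to $T^1S$. The estimate \eqref{eq:crofton} persists, with $c$ multiplied by the degree, and we proceed as before.
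\end{proof}

\section{Scalar curvature and the upper bound for mapping tori}\label{sec:tori}

We first bound the volume of a closed surface bundle by integrals over its fibres, involving some freely chosen auxiliary data. We then show how to estimate such integrals on a punctured translation surface, and finally make an explicit choice of the data.

\subsection{Reduction to the fibres}
Let $M$ be a closed oriented $3$-manifold fibring over $\R/T\Z$, with fibres of negative Euler characteristic, and let $\tau$ be the coordinate on the base. Suppose we are given a smooth family of conformal structures on the fibres and a smooth vector field $\Xi$ with $d\tau(\Xi)=1$. For a family $h$ of conformal metrics, the trace-free part of $\frac12\mathcal L_\Xi h$ has eigenvalues $\pm\abs\mu$ which do not depend on $h$. For a conformal metric $h$ on a single fibre, with curvature $K_h$, put
\[
E(h)=\sup_{N>0}\ \frac12\int\Big((\abs\mu^2-K_h)N-\frac{\abs{\nabla N}^2}N-N^3\Big)\,dA_h .
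\]

\begin{lem}\label{lem:yamabe}
If $\inf_hE(h)<B$ on every fibre, then $\Vol(M)\le BT$.
\end{lem}

\begin{proof}
The functional $E$ is continuous in $\tau$ and $h$, and involves no $\tau$-derivative of $h$. Patching local choices over sufficiently short intervals therefore gives a smooth family $h_\tau$ with $\int E(h_\tau)\,d\tau<BT$. Let $d\tau^2+h_\tau$ be the metric for which $\Xi$ is the unit normal to the fibres. Since $M$ is aspherical and not flat, some conformal metric $g=N^2(d\tau^2+h_\tau)$ has scalar curvature $\mathrm{Sc}=-6$. By Perelman's theorem, any metric on $M$ with $\mathrm{Sc}\ge-6$ has volume at least $\Vol(M)$ (see \cite{Perelman}, \cite[\S93]{KL} and \cite{AST}).

Let $K$ be the Gauss curvature of the fibres for $g$, and let $k_1,k_2$ be their principal curvatures. The Gauss and Riccati equations give $\int\mathrm{Sc}\,dV=2\int(K+k_1k_2)\,dV$, and $k_1k_2\ge-\abs\mu^2/N^2$. Thus
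\[
4\,\mathrm{vol}(g)=-\int(\mathrm{Sc}+2)\,dV\le2\int\big(\abs\mu^2N^{-2}-K-1\big)\,dV .
\]
Substitute $dV=N^3\,dA_h\,d\tau$ and $N^2K=K_h-\Delta_h\log N$, and integrate by parts. The right side is then at most $4\int E(h_\tau)\,d\tau$.
\end{proof}

Given a conformal metric $\rho$, a positive function $m$ and a vector field $Z$ on a fibre, define, with respect to $\rho$,
\begin{equation}\label{eq:Lambda}
Q=m+\dv Z+\frac{\abs{Z-\frac12\nabla m}^2}{2m},\qquad
\Lambda=\frac{\abs\mu^2}m+\max_{0\le\sigma\le1}(\sigma Q-m\sigma^2).
\end{equation}

\begin{lem}\label{lem:gauge}
Suppose these data are smooth and $\rho$ has curvature $K\ge-1-\eps$, where $0<\eps<1$. Then
\[
\inf_hE(h)\le\frac12\int\Lambda\,dA_\rho+O(\eps)\int\Big(m+\abs{\dv Z}+\frac{\abs Z^2+\abs{\nabla m}^2}m\Big)dA_\rho .
\]
\end{lem}

\begin{proof}
Choose a smooth function $\Theta$ with $0\le\Theta'\le1$, such that $\Theta(x)=x$ for $x\le1+\eps$ and $\Theta$ is constant for $x\ge1+2\eps$. We look for $N>0$ satisfying
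\begin{equation}\label{eq:static}
\tfrac12\Delta\log\sigma+\frac{\Delta N}N-K+\frac{\sigma\abs\mu^2}{N^2}-3\sigma=0,\qquad\sigma=\Theta(N/m).
\end{equation}
At each point $U=\frac12\log\sigma+\log N$ is a smooth increasing reparametrization of $\log N$. The first two terms of \eqref{eq:static} equal $\Delta U+\abs{\nabla\log N}^2$, so this is a semilinear equation for $U$ with quadratic growth in $\nabla U$. A large constant $N$ makes the left side negative. By Gauss--Bonnet there is a function $U_0$ such that $\Delta U_0-K$ is a positive constant, and $U=U_0-c$ makes the left side positive for large $c$. The method of sub- and supersolutions \cite{AC,CL} therefore yields a smooth solution.

Put $h=\sigma N^{-2}\rho$. The functional defining $E(h)$ is concave, and \eqref{eq:static} says that $N$ is a critical point of it. Hence $E(h)=\int N^3dA_h=\int N\sigma\,dA_\rho$. Multiplying \eqref{eq:static} by $N$ and integrating gives
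\[
2E(h)=\int\Big(-\frac{\nabla N\cdot\nabla\sigma}{2\sigma}+N(-K-\sigma)+\frac{\sigma\abs\mu^2}N\Big)dA_\rho .
\]
We have $N\ge m\sigma$, with equality unless $\sigma\ge1+\eps$. So the last two terms add up to at most $m\sigma(1+\eps-\sigma)+\abs\mu^2/m$. Where $\nabla\sigma\ne0$, the ratio $\theta=N/(m\sigma)$ lies in $[1,1+\eps]$; elsewhere set $\theta=1$. Since $0\le\Theta'\le1$, the first term plus $\dv(\sigma Z)$ is at most
\[
-\frac{m\abs{\nabla\sigma}^2}{2\sigma}+\big(Z-\tfrac\theta2\nabla m\big)\cdot\nabla\sigma+\sigma\dv Z
\le\sigma\Big(\dv Z+\frac{\abs{Z-\frac\theta2\nabla m}^2}{2m}\Big).
\]
As $0<\sigma\le1+2\eps$, the lemma follows.
\end{proof}

\subsection{Comparison with a round cusp}
Let $\Sigma^\circ=\Sigma\setminus P$ be a translation surface punctured at a non-empty finite set containing its singularities. Write its complete hyperbolic metric as $\rho=R^{-2}\abs{dz}^2$. Let $DR\colon\Sigma^\circ\to\R^2$ be the Euclidean gradient, and put
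\[
s=\abs{DR},\qquad t=\frac1{1+s},\qquad v=1-t=st,\qquad\xi=t-v .
\]
A dot will denote the operator $s\,d/ds$. Liouville's equation reads $R\operatorname{tr}D^2R=s^2-1$; in particular the set $\{s=0\}$ has measure zero. Off this set, let $\nu$ be the hyperbolic unit vector in the direction of $DR$. Define a complex function $\omega$ by
\[
\nabla s=-t^{-1}\omega\,\nu .
\]
Here and below $\nabla$, $\dv$ and $dA$ are hyperbolic. In the Euclidean frame adapted to $\nu$, the first column of $R\,D^2R$ is $-\omega/t$ and the trace is $s^2-1$. Therefore, for any function $g(s)$,
\begin{equation}\label{eq:null}
\dv(gs\nu)=-g-\frac{\dot g}t\re\omega,\qquad
R^2\det D^2R=-\frac{\abs\omega^2+(s-1)\re\omega}{t^2}.
\end{equation}

Near a puncture of angle $2\pi k$, put $\ell_z=\log(1/\abs z)$, with $z$ centred at the puncture. The function $z$ vanishes to order $k$ in the standard coordinate of the cusp, so
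\begin{equation}\label{eq:cusp}
R=\abs z\,(\ell_z+\text{const})\big(1+O(e^{-\ell_z/k})\big).
\end{equation}
This expansion may be differentiated in $\ell_z$ and $\arg z$. Consequently $s=\ell_z+O(1)$, $\omega\to1$, and $DR$ winds $k$ times around the puncture. Thus $DR$ is proper, of degree $-\sum k=\chi(\Sigma^\circ)$.

On the round cusp $R=\abs z(1+\ell_z)$, $0<\abs z<1$, which has area $2\pi$, we have $\omega=1$ and $t$ is uniformly distributed on $[0,1]$. The next lemma compares $\Sigma^\circ$ with $\abs{\chi(\Sigma^\circ)}$ copies of this cusp. It is analogous to the round-cell bound for the energy of point charges \cite{LN}.

\begin{lem}\label{lem:round}
Let $c_0,c_1,c_2$ be smooth functions of $s\in[0,\infty)$ which are $O(t)$ and satisfy
\begin{equation}\label{eq:condition}
tc_1+\xi c_2-\dot c_0\ge0 .
\end{equation}
Then
\[
\int_{\Sigma^\circ}\big(c_0+c_1\re\omega+c_2\abs\omega^2\big)\,dA\le2\pi\abs{\chi(\Sigma^\circ)}\int_0^1(c_0+c_1+c_2)\,dt .
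\]
\end{lem}

\begin{proof}
Let $g=s^{-1}\int_0^s(c_0+tc_1+\xi c_2)\,ds$ and $F=g-c_0+c_2$. By \eqref{eq:condition}, $s(g-c_0)$ is non-decreasing, so $g\ge c_0$. Comparing coefficients gives
\begin{multline*}
c_0+c_1\re\omega+c_2\abs\omega^2+(g-c_0)\abs{\omega-1}^2\\
=\Big(g+\frac{\dot g}t\re\omega\Big)+F\big(\abs\omega^2+(s-1)\re\omega\big).
\end{multline*}
By \eqref{eq:null} the first bracket on the right is a divergence. Its integral vanishes, because $g\to0$ at the punctures and the level curves of $s$ there have length $O(1/s)$. By \eqref{eq:null} and the degree formula, the second term integrates to
\[
-\int Ft^2\det D^2R\,dx\,dy=2\pi\abs{\chi(\Sigma^\circ)}\int_0^\infty Ft^2s\,ds=2\pi\abs{\chi(\Sigma^\circ)}\int_0^1Fs\,dt .
\]
Setting $\omega=1$ in the identity gives $Fs=c_0+c_1+c_2-(g+\dot g/t)$. Finally, $\int_0^1(g+\dot g/t)\,dt=[gv]_{s=0}^{s=\infty}=0$.
\end{proof}

\subsection{The auxiliary data}
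We use the abbreviations
\[
u=t^2+v^2=\frac{1+\xi^2}2,\qquad p=\frac{t^2}u,\qquad w=\frac{v^2}u=1-p,\qquad\ell=\frac vu .
\]
They satisfy $\dot t=-tv$, $\dot p=-2pw$ and $\dot\ell=\ell(2p-t)$. Define
\begin{equation}\label{eq:data}
m=2\sqrt p,\qquad Z=\tfrac12mv^2\nu,\qquad a=-\frac p2-\frac{t^2}2+\frac{t^4}3,\qquad V=2aR\,\partial_zR,
\end{equation}
and put $\mu=1+\partial_{\bar z}V$. The complex function $V$ will be regarded as a vector field on the translation surface.

\begin{prop}\label{prop:integral}
For these data, the function $\Lambda$ of \eqref{eq:Lambda} satisfies $\int_{\Sigma^\circ}\Lambda\,dA\le0.68\cdot2\pi\abs{\chi(\Sigma^\circ)}$.
\end{prop}

\begin{proof}
Liouville's equation gives $\mu=\mu_*-b\omega$, where
\begin{align*}
\mu_*&=1+(s^2-\tfrac12)a=\tfrac34p+t-\tfrac14t^2+\tfrac13t^2v^2-\tfrac16t^4,\\
2tb&=\dot a=wp+t^2v-\tfrac43t^4v .
\end{align*}
Since $\dot m=-wm$, we have $\nabla m=m\ell\omega\nu$. Together with \eqref{eq:null} this gives
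\[
Q=m\big(q_0+q_1\re\omega+\tfrac18\ell^2\abs{\omega-1}^2\big),
\]
where
\[
q_0=1-\tfrac12tv+\tfrac18(v^4-\ell^2),\qquad q_1=-\tfrac12v\xi+\tfrac14\ell(v^2+\ell).
\]
Use $\sigma\le1$ on the last term of $Q$, and maximize the rest over all $\sigma$. We obtain
\[
\Lambda\le\frac m4\abs{q_0+q_1\omega}^2+\frac m8\ell^2\abs{\omega-1}^2+\frac{\abs{\mu_*-b\omega}^2}m=:c_0+c_1\re\omega+c_2\abs\omega^2 .
\]
The coefficients are smooth in $s$ and are $O(t)$. It remains to check \eqref{eq:condition} and to compute one integral.

Put $W=wp+tv^2-\frac23t^2v^2\xi$. Differentiation gives
\[
tb+\dot\mu_*=-W,\qquad4(tq_1-\dot q_0)=t(\ell^2+v^2\ell-2v^4)+\ell\dot\ell .
\]
It follows that $m(tc_1+\xi c_2-\dot c_0)=\frac12p\,\Phi_1+\Phi_2$, with
\begin{align*}
\Phi_1&=\ell^2(2t-5p+2pq_0)+tv^2q_0(\ell-2v^2)+2wq_0^2+2\xi q_1^2,\\
\Phi_2&=2\mu_*W+\xi b^2-w\mu_*^2 .
\end{align*}

\emph{The range $t\ge\frac12$.} Here $0\le\xi\le1$ and $2v^2\le\ell\le1$, so $q_0\ge\frac34$. As $w=\ell^2u$, we get $\Phi_1\ge\ell^2(2t-\frac72p+\frac98u)$. Now
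\[
32u\big(1+2t-\tfrac72p+\tfrac98u\big)=13-40\xi+22\xi^2+16\xi^3+9\xi^4 .
\]
This polynomial is convex on $[0,1]$, with value $\frac{17}{16}$ and slope $-\frac32$ at $\xi=\frac12$, so it is positive there. Hence $\Phi_1\ge-\ell^2\ge-2w$.

Next, $p\ge\frac12$, and $t-\frac14t^2-\frac16t^4$ is concave and at least $\frac{41}{96}$ at both ends of the range. So $\mu_*\ge\frac45$. Moreover
\[
2W-w\mu_*=w\Big(\frac54p+\frac t{48}\big(5(1-\xi)+\xi^2(37-17\xi-16\xi^2)\big)\Big)\ge\frac54wp .
\]
Thus $\Phi_2\ge wp$, and \eqref{eq:condition} holds.

\emph{The range $t\le\frac12$.} Put $r=t/u=p/t$. Since $\frac12\le u\le v$, we have $t\le r\le2t\le1$, $\ell\ge1$ and $w\ge v$. From $\ell^2-\ell=r(1-r)$ we get $\ell^2\le1+2r(1-r)\le\frac32$, so $q_0\ge\frac23$. Also $\ell=1+t-2t^3/u\le1+t-2t^3$. Comparing with the value at $\ell=1+t$ gives
\[
8(q_0-q_1)=8-4v^2+v^4-2v^2\ell-3\ell^2\ge(t^2-6t^3+t^4)+12t^3\ge0 .
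\]
Hence $0\le q_1\le q_0$. We also have $w+\xi=t(2-r)$ and $v^2(\ell-2v^2)\ge2t-1\ge r-1$. Therefore
\begin{align*}
\Phi_1/t&\ge\ell^2(2-5r+2rq_0)-q_0(1-r)+2q_0^2(2-r)\\
&\ge\ell^2\big(2-\tfrac{11}3r\big)+\tfrac19(10-2r)\ \ge\ 2.7-3.9\,r .
\end{align*}
The second step uses monotonicity in $q_0\ge\frac23$. The third uses that $(\ell^2-1)(\frac{11}3r-2)$, when positive, is at most $2(1-r)(\frac{11}3r-2)\le\frac{25}{66}$.

For $\Phi_2$, note that $b\ge0$ and
\begin{equation}\label{eq:mu0}
\mu_*-b=t^2\Big(\frac13-\frac{t^2}2+\frac tu+\frac{3t^2}{2u}-\frac{t^3\xi}{u^2}\Big)\ge0 .
\end{equation}
Hence
\[
\Phi_2\ge\mu_*\big(2W-(w-\xi)\mu_*\big)
=\mu_*p\Big(2w+\mu_*-\frac32v-u\cdot\frac{v(5+16t-14t^2)}6\Big).
\]
The cubic $v(5+16t-14t^2)/6$ is at most $1.05$ on $[0,\frac12]$. From $\mu_*/t=1+\frac34r+\frac1{12}t-\frac23t^2+\frac16t^3$ we get $1+\frac r2\le\mu_*/t\le1.8$. Since $u=1-2tv$, the large bracket is thus at least
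\[
\tfrac12(1+t+p)-1.05u=-0.55+r\big(\tfrac12u+\tfrac12t+2.1\,uv\big)\ge r-0.55,
\]
where we used $u\ge\frac12$. So $\Phi_2/(pt)$ is at least $1.8(r-0.55)$ for $r\le0.55$, and at least $(1+\frac r2)(r-0.55)$ for $r\ge0.55$. In both cases it is at least $1.95\,r-1.35$; in the second, the difference $0.5r^2-1.225r+0.8$ has negative discriminant. Combined with the bound on $\Phi_1$, this proves \eqref{eq:condition}.

\emph{The integral.} We have $c_0+c_1+c_2=\frac m4(q_0+q_1)^2+(\mu_*-b)^2/m$ and $m=(1+\xi)/\sqrt u$. The identity in \eqref{eq:mu0} holds for all $t$. Using $\xi^2=2u-1$, we find
\begin{align*}
32(q_0+q_1)&=21+26u+u^2-2\xi\,(u^{-2}+u^{-1}+5+u),\\
12(\mu_*-b)/t^2&=3u^{-2}+3u^{-1}+7-3u+\xi\,(3u^{-2}+6u^{-1}-3).
\end{align*}
Let $I_k=\int_0^1u^{k-1/2}dt$. Terms odd in $\xi$ integrate to zero, so the integrals of the two summands are
\begin{gather*}
\frac{-4I_{-4}+56I_{-2}+60I_{-1}+581I_0+820I_1-298I_2-184I_3-7I_4}{4096},\\
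\frac{-18I_{-3}-36I_{-2}-75I_{-1}+339I_0+584I_1-126I_2-219I_3+63I_4}{1152}.
\end{gather*}
Here $I_0=\sqrt2\log(1+\sqrt2)=1.2464504\ldots$, and integration by parts gives $2kI_k=1+(k-\frac12)I_{k-1}$. Thus $I_{-1},\dots,I_{-4}$ are $2,\frac{10}3,\frac{86}{15},\frac{354}{35}$, and $I_1,\dots,I_4$ are $0.811613$, $0.554355$, $0.397648$, $0.298971$ to six places. The two integrals are less than $0.34558$ and $0.33441$ respectively. Their sum is less than $0.68$, and Lemma~\ref{lem:round} completes the proof.
\end{proof}

\subsection{A bound for fully punctured maps}
To apply Lemma~\ref{lem:yamabe}, we close up the mapping torus by doubling it.

\begin{proof}[Proof of Theorem~\ref{thm:pA}]
Both sides of the inequality are multiplicative under covers and powers. We may therefore assume that $X=X_P$ for an affine map $(\Sigma,P,f)$. Let $T=\log\lambda$, and give the fibre over $\tau$ the translation coordinate $z=e^\tau x+ie^{-\tau}y$. This is compatible with the gluing by $f$. Define $\rho,m,Z,V$ on each fibre by \eqref{eq:data}, and let $\Xi=\partial_\tau+V$. Along $\Xi$ the coordinate $z$ has velocity $\bar z+V$. So the function $\abs\mu$ attached to $\Xi$ is $\abs{1+\partial_{\bar z}V}$, as in Proposition~\ref{prop:integral}.

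Let $H$ be large. The expansion \eqref{eq:cusp} is uniform in $\tau$, and $as(1+s)=-1+O(t)$. Hence $V=-\bar z(1+O(1/\ell_z))$ near a puncture, and the error has derivatives $O(1/\ell_z)$ in $\ell_z$ and $\arg z$. On the annulus $H\le\ell_z\le2H$, use a fixed cut-off function of $\ell_z/H$ to interpolate from our data to
\[
V=-\bar z,\qquad Z=0,\qquad m=\frac2H,\qquad
\rho^{1/2}=\frac{\pi}{2H^2}\,\frac{\abs{dz/z}}{\sin(\pi\ell_z/2H^2)} .
\]
Keep these values up to $\ell_z=H^2$, where the last metric, a hyperbolic collar, has its closed geodesic. On the annulus the two metrics differ by $O(1/H)$ in the hyperbolic $C^2$ norm, so the curvature is $-1+O(1/H)$. The modified region has area $O(1/H)$. On it $m\asymp1/H$, while $\abs\mu$, $\abs Z$, $\abs{\dv Z}$ and $\abs{\nabla m}$ are $O(1/H)$.

For $\ell_z\ge2H$ the field $\Xi$ preserves $z$. We can therefore cut along $\ell_z=H^2$ and double all the data. The result is a closed surface bundle $M$ with $\Vol(M)=2\Vol(X)$. Since $\Lambda\ge0$, Proposition~\ref{prop:integral} gives
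\[
\frac12\int\Lambda\,dA\le0.68\cdot2\pi\abs{\chi(\Sigma^\circ)}+o(1)
\]
on each fibre of $M$, as $H\to\infty$. The integral in the error term of Lemma~\ref{lem:gauge} stays bounded. The data are only Lipschitz where $s=0$, but they depend continuously on $\tau$ in the Sobolev space $W^{1,2}$. Smoothing them thus changes these integrals by a uniformly small amount. Lemmas~\ref{lem:yamabe} and~\ref{lem:gauge} now give $2\Vol(X)\le(0.68\cdot2\pi\abs{\chi(\Sigma^\circ)}+o(1))\log\lambda$.
\end{proof}

\section{The upper bound for arbitrary hyperbolic surfaces}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bound in Theorem~\ref{thm:sharp}]
We show that, for all small $\eta$ and with absolute implied constants,
\begin{equation}\label{eq:eta}
\Vol(T^1S\setminus\gamma)\le0.68\,\pi\,(1+O(\eta))\abs\gamma+O(\eta^{-3}\abs{\chi(S)}).
\end{equation}
Both assertions follow, since $0.68\,\pi<2.137$. If we replace $S$ by a finite cover and $\gamma$ by its full preimage, all three terms of \eqref{eq:eta} are multiplied by the degree. So we may assume that $S$ is a manifold.

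If $S$ is closed, a further cover makes its injectivity radius at least $1$. Apply Proposition~\ref{prop:section}. The link $\gamma\cup\delta$ corresponds to an invariant set $P\supset P_0$, and
\[
\abs{\chi(\Sigma\setminus P)}=\abs{\chi(\Sigma\setminus P_0)}+\sum_{\alpha\in\gamma\setminus\delta}n(\alpha).
\]
As $T^1S\setminus\gamma$ is a Dehn filling of $X_P$, Theorem~\ref{thm:pA} gives \eqref{eq:eta}.

If $S$ has cusps, open them into geodesic boundary curves of length $\eps$, and double to get a closed surface $S'$ with $\chi(S')=2\chi(S)$. During the deformation the geodesics of $\gamma$ move continuously and remain distinct orbits, so their link type does not change. Let $\gamma'\subset T^1S'$ consist of these geodesics and their mirror images. The tori over the boundary curves are incompressible and miss $\gamma'$. Hence $\Vol(T^1S'\setminus\gamma')=2\Vol(T^1S\setminus\gamma)$. Apply \eqref{eq:eta} to $S'$ and let $\eps\to0$, so that $\abs{\gamma'}\to2\abs\gamma$.
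\end{proof}

\section{A lower bound for arbitrary hyperbolic surfaces}\label{sec:lower}

In the eigencoordinates of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, the lattice $\Z^2$ becomes a unimodular lattice $\mathcal L$. It is fixed by $\mathrm{diag}(e^\tau,e^{-\tau})$ for $\tau=\tau_0=2\log\phi$, so its orbit under the diagonal group is compact. Let $M_0$ be the corresponding torus bundle. The complement in $M_0$ of the orbit of the origin is the figure-eight knot complement. We shall construct links that look almost everywhere like this orbit, and show that this forces their volume to be large.

\begin{prop}\label{prop:lower}
Let $(\Sigma,P_0,f)$ be an affine map and let $\eps>0$. For every large $n$ there is a finite invariant set $P\supset P_0$ with $\abs P\le(1+\eps)n$ and $\Vol(X_P)\ge(\kappa-\eps)\,n\log\lambda$.
\end{prop}

\begin{proof}
Scale $\Sigma$ to have area $n$, and give its closed mapping torus the metric $d\tau^2+e^{2\tau}dx^2+e^{-2\tau}dy^2$. We choose large parameters $k,r,K,n$, in this order. Constants $C$, and the word ``uniform'', may depend on the affine map and on $k$, but not on $r$, $K$ or $n$.

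\emph{Step 1: a lattice of pseudo-orbits.}
By Rokhlin's lemma there are finitely many closed rectangles $E_j$ such that the sets $f^iE_j$, $0\le i<K$, are disjoint, avoid $P_0$, and cover all but a fraction $1/K$ of the area. They are fixed before scaling. Put a copy of $\mathcal L$ in each $E_j$, and its image under $f^i$ in $f^iE_j$. Keep those lattice points whose Dirichlet cells lie inside their rectangles. These cells have area $1$ and diameter at most $C$. For large $n$, Lemma~\ref{lem:partition} divides the rest of $\Sigma$ into cells with the same two properties; choose a point in each. We obtain a set $P'$ of $n$ points $p$, with cells $\Omega_p$.

The matrix with entries $\mathrm{area}(f\Omega_p\cap\Omega_{p'})$ is doubly stochastic. Suppose $p,q$ are kept lattice points in the same rectangle $f^iE_j$, with $i<K-1$, and that $fp,fq$ are kept too. The entries at $(p,fq)$ and $(q,fp)$ are equal, by symmetry about the midpoint of $p$ and $q$. For all such pairs, transfer these entries to $(p,fp)$ and $(q,fq)$. The matrix remains doubly stochastic, so its support contains a permutation $\varpi$ of $P'$. We have $d(\varpi p,fp)\le C$ for all $p$. Moreover $\varpi p=fp$ whenever $p$ is a lattice point of $f^iE_j$, $i<K-1$, at distance more than $C$ from the boundary.

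\emph{Step 2: periodic orbits.}
A finite or periodic $C$-pseudo-orbit which stays farther than a suitable constant from $P_0$ is shadowed, at bounded distance, by a true orbit of the same kind. Indeed, the required displacements solve a linear recursion, and are given by geometric series of ratio $\lambda^{-1}$. Delete the boundedly many points of $P'$ that are too close to $P_0$. Shadow the cycles of $\varpi$ that remain, and the boundedly many finite chains. Using a Markov partition, each resulting finite orbit segment is followed within distance $1$ by a periodic orbit with $O(\log n)$ additional points, since $\Sigma$ has diameter $O(\sqrt n)$.

Let $P$ be the union of $P_0$ and all these periodic orbits. Then $\abs P\le n+O(\log n)$ and $P$ is $C$-dense. Along a lattice orbit $p,fp,\dots,f^{K-1}p$ on which $\varpi=f$, the displacement is bounded and evolves by $\mathrm{diag}(\lambda,\lambda^{-1})$. At level $i$ it is therefore at most $C(\lambda^{-i}+\lambda^{i-K})$.

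The flow box $E_j\times[0,(K-1)\log\lambda]$ maps to $M_0$ by a local isometry sending the lattice lines to the orbit of the origin. Discard its first and last $\sqrt K$ levels, a neighbourhood of its sides, and neighbourhoods of the additional points. In what remains, the orbits of $P$ are exactly the lattice lines, slightly displaced. A $2$-bi-Lipschitz correction, supported in thin tubes, moves them onto the lattice lines. Fix a point $o\in M_0$ outside these tubes. Call a preimage of $o$ a \emph{base point} if its $10r$-neighbourhood lies in a smaller flow box that avoids everything discarded. The manifold $M_0$ has volume $\tau_0$. So, as $K$ and then $n$ tend to infinity, the number of base points is
\begin{equation}\label{eq:count}
\mathcal N=(1-o(1))\,n\log\lambda/\tau_0 .
\end{equation}

\emph{Step 3: uniform hyperbolicity.}
Make the closed mapping torus an orbifold $O$ by giving the orbits of $P$ order $k$. Let $Y$ be its universal cover, with the lifted metric. Each fibre of $Y\to\R$ is a flat CAT(0) plane with a $C$-dense set of cone points of angle at least $4\pi$. By Gauss--Bonnet no geodesic triangle encloses such a point, so the fibres are uniformly Gromov hyperbolic.

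The distance between two flow lines in the fibre over $\tau$ is within a factor $\sqrt2$ of $e^\tau d_x+e^{-\tau}d_y$, where $d_x,d_y$ are the horizontal and vertical variations of the geodesic joining them. Over a time $j$ it therefore grows by a factor at least $e^j/3$ in one of the two directions. This is the flaring condition, with uniform constants. The Bestvina--Feighn combination theorem states that a tree of uniformly hyperbolic spaces, with uniformly quasi-isometric edge maps and uniform flaring, is uniformly hyperbolic \cite{BF,KS,MS}. Hence $Y$ is uniformly hyperbolic.

Likewise, give the orbit of the origin in $M_0$ order $k$. For large $k$ the result is a hyperbolic orbifold $\HH^3/G$, whose volume $V_k$ tends to $2\vt$ \cite{Thurston}. We use the Klein model $\HH^3\subset\R^3$, centred at a lift of $o$. Let $\mathcal B\subset Y$ be the set of lifts of base points. For $x\in\mathcal B$, the corrected map of Step~2 lifts to an orientation-preserving chart $\Psi_x\colon B(x,r)\to\HH^3$ with $\Psi_x(x)=0$. It is a uniform quasi-isometric embedding. If $d(x,x')\le r/2$, then $\Psi_{x'}=g\Psi_x$ on the overlap for some $g\in G$, and different $x'$ give different $g$. In particular, each unit ball of $Y$ contains at most $C$ points of $\mathcal B$.

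\emph{Step 4: a bounded cocycle.}
We localize the volume cocycle of Gromov and Thurston, using exponential convergence of geodesics in the spirit of \cite{Mineyev}. Write $(y|y')_x$ for the Gromov product. For a small uniform $\beta>0$, the quantity $e^{-\beta(y|y')_x}$, for $y\ne y'$, is comparable to a metric on $Y$. Quasi-isometries distort Gromov products at most linearly. So, if $\beta$ is small enough, $\Psi_x$ is $C$-Lipschitz from this metric to the Euclidean metric of $\R^3$. By McShane's theorem it extends to a map $\Psi_x\colon Y\to\R^3$ with
\begin{equation}\label{eq:holder}
\abs{\Psi_x(y)-\Psi_x(y')}\le Ce^{-\beta(y|y')_x}.
\end{equation}
The group $\pi_1(O)$ acts freely on $\mathcal B$, so these maps can be chosen equivariantly.

Choose a smooth compactly supported function $\psi\ge0$ on $\HH^3$ with $\sum_{g\in G}\psi\circ g=1$. For $\mathbf y=(y_0,\dots,y_3)\in Y^4$, let $c_x(\mathbf y)$ be the integral of $\psi\,d\mathrm{vol}_{\HH^3}$ over the oriented affine simplex with vertices $\Psi_x(y_i)$. This is a cocycle, and \eqref{eq:holder} gives
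\begin{equation}\label{eq:decay}
\abs{c_x(\mathbf y)}\le C\exp\big(-\beta\max_{i\ne j}(y_i|y_j)_x\big).
\end{equation}
There is also a uniform $r_0$ such that $c_x(\mathbf y)=0$ when all six geodesics $[y_i,y_j]$ are farther than $r_0$ from $x$. Indeed, all four vertices are then close to the image of the point of $[x,y_0]$ at distance $r_0$ from $x$, and that image is close to the unit sphere. We take $r$ much larger than $r_0$ and set $c=\sum_{x\in\mathcal B}c_x$.

We claim that $\abs c\le\vt+Cre^{-\beta r/4}$. Let $y_*$ be a centre of the triangle $y_0y_1y_2$. The maximum in \eqref{eq:decay} is at least $d(x,y_*)-C$. For each $j$, at most $C$ points $x$ with $c_x(\mathbf y)\ne0$ satisfy $j\le d(x,y_*)<j+1$. So the series converges, and the terms with $d(x,y_*)>r/4$ contribute at most $Ce^{-\beta r/4}$.

In the other terms, replace each $y_i$ with $d(y_i,y_*)>r/2$ by the point of $[y_*,y_i]$ at distance $r/2$ from $y_*$. At most $Cr$ of these terms are non-zero before or after the replacement, and by \eqref{eq:holder} each changes by at most $Ce^{-\beta r/4}$. The new vertices lie in all the charts concerned, and those charts differ by distinct elements of $G$. The new sum is thus, up to sign, the integral of a function between $0$ and $1$ over a single hyperbolic tetrahedron. This proves the claim.

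Finally, let $M'$ be a manifold cover of $O$ of finite degree $d$, and lift a fine triangulation of $M'$ to $Y$. For fixed $x$, the simplices far from $x$ contribute nothing to $c_x$. The straightened images of the others cover the support of $\psi$ with degree one. So the sum of $c_x$ over all simplices is $\int\psi=V_k$, and $c$ takes the value $d\,\mathcal NV_k$ on $[M']$. Since $M'$ is a Dehn filling of a $d$-fold cover of $X_P$, we conclude that
\[
\Vol(X_P)\ge\frac{\Vol(M')}d\ge\frac{\vt}{\vt+Cre^{-\beta r/4}}\,\mathcal NV_k .
\]
By \eqref{eq:count} and the equality $2\vt/\tau_0=\kappa$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Suppose $S$ is compact, and apply Proposition~\ref{prop:lower} to the affine map of Proposition~\ref{prop:section}. For every large $n$ we obtain a link $\gamma\supset\delta$ with
\[
\abs\gamma\le(1+O(\eta))(1+\eps)\,n\log\lambda+\abs\delta,\qquad\Vol(T^1S\setminus\gamma)\ge(\kappa-\eps)\,n\log\lambda .
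\]
Since $\eta$ and $\eps$ are arbitrary, $\liminf\mathcal V_S(L)/L\ge\kappa$.

Now suppose $S$ has cusps. Let $S_k$ be the compact hyperbolic orbifold with the same conformal structure in which the cusps have become cone points of large odd order $k$. It suffices to associate to each geodesic link $\gamma$ on $S_k$ a geodesic link $\gamma'$ on $S$ with at least the same volume and with $\abs{\gamma'}\le(1+o(1))\abs\gamma$, uniformly as $k\to\infty$.

After an arbitrarily small perturbation of the metric away from the cone points, $\gamma$ misses the new cone points. (A local perturbation displaces a geodesic by a solution of the inhomogeneous Jacobi equation, and in negative curvature this can be made non-zero except at cone points of even order.) Remove small discs around the new cone points, disjoint from $\gamma$. Replace them by rotationally symmetric cusps with strictly convex warping function, hyperbolic near infinity. Then $\gamma$ is geodesic for a complete negatively curved metric on $S$. Such a metric is joined to the given hyperbolic one through negatively curved metrics, by conformal interpolation and a path in Teichm\"uller space. So $\gamma$ is isotopic in $T^1S$ to a geodesic link $\gamma'$. As $T^1S_k\setminus\gamma$ is a Dehn filling of $T^1S\setminus\gamma'$, the volume does not decrease.

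To compare lengths, fix horoball neighbourhoods of the cusps of $S$. Take the cone neighbourhoods in $S_k$ with the same boundary length; their radius $\varrho$ tends to infinity. The complements are $(1+o(1))$-bi-Lipschitz equivalent. An excursion into a cone neighbourhood which travels a distance $a\le\pi\sinh\varrho$ along its boundary has length $l$ given by
\[
\sinh(l/2)=\sinh\varrho\,\sin\big(a/(2\sinh\varrho)\big).
\]
The corresponding excursion into the cusp has length $l'$ with $\sinh(l'/2)=a/2$. The ratio of the two right-hand sides is always at most $\pi/2$, and tends to $1$ for bounded $a$. Hence $l'/l\to1$ uniformly in $a$, and $\abs{\gamma'}\le(1+o(1))\abs\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} I.~Agol, P.~Storm and W.~Thurston, \emph{Lower bounds on volumes of hyperbolic Haken $3$-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. \textbf{20} (2007).

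\bibitem{AC} H.~Amann and M.~Crandall, \emph{On some existence theorems for semi-linear elliptic equations}, Indiana Univ. Math. J. \textbf{27} (1978).

\bibitem{BPS} M.~Bergeron, T.~Pinsky and L.~Silberman, \emph{An upper bound for the volumes of complements of periodic geodesics}, arXiv:1412.2446.

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. \textbf{35} (1992).

\bibitem{BrPS} A.~Brandts, T.~Pinsky and L.~Silberman, \emph{Volumes of hyperbolic three-manifolds associated to modular links}, arXiv:1705.04760.

\bibitem{BB} J.~Brock and K.~Bromberg, \emph{Inflexibility, Weil--Petersson distance, and volumes of fibered $3$-manifolds}, Math. Res. Lett. \textbf{23} (2016).

\bibitem{CL} Y.~Choquet-Bruhat and J.~Leray, \emph{Sur le probl\`eme de Dirichlet, quasilin\'eaire, d'ordre $2$}, C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972).

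\bibitem{CD} M.~Cossarini and P.~Dehornoy, \emph{Intersection norms on surfaces and Birkhoff cross sections}, arXiv:1604.06688.

\bibitem{CKMV} T.~Cremaschi, Y.~Krifka, D.~Mart\'inez-Granado and F.~Vargas Pallete, \emph{Volume bounds for the canonical lift complement of a random geodesic}, arXiv:2108.08419.

\bibitem{CRM} T.~Cremaschi and J.~A. Rodr\'iguez-Migueles, \emph{Hyperbolicity of link complements in Seifert-fibered spaces}, Algebr. Geom. Topol. \textbf{20} (2020).

\bibitem{FH} P.~Foulon and B.~Hasselblatt, \emph{Contact Anosov flows on hyperbolic $3$-manifolds}, Geom. Topol. \textbf{17} (2013).

\bibitem{Fried} D.~Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology \textbf{22} (1983).

\bibitem{GL} G.~Gigante and P.~Leopardi, \emph{Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces}, Discrete Comput. Geom. \textbf{57} (2017).

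\bibitem{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982).

\bibitem{KS} M.~Kapovich and P.~Sardar, \emph{Trees of hyperbolic spaces}, arXiv:2202.09526.

\bibitem{KL} B.~Kleiner and J.~Lott, \emph{Notes on Perelman's papers}, Geom. Topol. \textbf{12} (2008).

\bibitem{KM} S.~Kojima and G.~McShane, \emph{Normalized entropy versus volume for pseudo-Anosovs}, Geom. Topol. \textbf{22} (2018).

\bibitem{Lax} P.~Lax, \emph{Approximation of measure preserving transformations}, Comm. Pure Appl. Math. \textbf{24} (1971).

\bibitem{LN} E.~Lieb and H.~Narnhofer, \emph{The thermodynamic limit for jellium}, J. Stat. Phys. \textbf{12} (1975).

\bibitem{Mineyev} I.~Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001).

\bibitem{MS} M.~Mj and P.~Sardar, \emph{A combination theorem for metric bundles}, Geom. Funct. Anal. \textbf{22} (2012).

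\bibitem{Perelman} G.~Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem{RM} J.~A. Rodr\'iguez-Migueles, \emph{A lower bound for the volumes of complements of periodic geodesics}, arXiv:1711.10757.

\bibitem{Rudd} C.~G. Rudd, \emph{Scalar curvature, volume, and Weil--Petersson translation length}, arXiv:2610.21885.

\bibitem{Thurston} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Tsang} C.~C. Tsang, \emph{Constructing Birkhoff sections for pseudo-Anosov flows with controlled complexity}, arXiv:2206.09586.

\bibitem{Viaggi} G.~Viaggi, \emph{Linear volume bounds for drilling and filling}, arXiv:2602.10676.

\end{thebibliography}

\end{document}
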